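\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FM}{\mathbf{F}}
\newcommand{\tht}{\theta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
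\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{Im}

\title[Holomorphic bundles on noncommutative tori]{Holomorphic vector bundles on noncommutative tori of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the holomorphic vector bundles on the noncommutative torus attached to an abelian variety $X$ of dimension $g$ and a real N\'eron--Severi class $\tht$ with an explicit subcategory of $D^b(X)$. It is the heart of a $t$-structure for a residual set of $\tht$. For $g\le 2$ this set includes every $\tht$ with algebraically independent coordinates, while for each $g\ge3$ there are such $\tht$ for which the category is not even abelian. The same construction disproves Polishchuk's conjecture on boundary $t$-structures and yields a cohomological rank function that is not piecewise polynomial.
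\end{abstract}

\maketitle

\section{Introduction}

Polishchuk showed in \cite{P1} that holomorphic bundles on an irrational noncommutative two-torus are iterated extensions of the standard bundles of \cite{PS}, and hence form the heart of a $t$-structure on the derived category of an elliptic curve. Here we determine what becomes of this result in higher dimension.

Let $X=V/\La$ be a complex abelian variety of dimension $g$. We regard $N=\NS(X)$ as a lattice of Hermitian forms on $V$, linear in the first argument, fix a norm on $N_\R$, and write $\tht<\tht'$ if $\tht'-\tht$ is positive definite. For $\tht\in N_\R$ let $A_\tht$ be the algebra of series $\sum_{\la\in\La}a_\la U_\la$ with rapidly decreasing coefficients, where
$$U_\la U_\mu=e^{\pi i\im\tht(\la,\mu)}U_{\la+\mu}.$$
Linear coordinates $z_1,\dots,z_g$ on $V$ give derivations $\delta_j(U_\la)=z_j(\la)U_\la$, which make up the complex structure of the noncommutative torus $T_\tht$. A \emph{holomorphic bundle} on $T_\tht$ is a finitely generated projective right $A_\tht$-module $E$ with commuting operators $\nabla_1,\dots,\nabla_g$ such that
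\begin{equation}\label{leib}
\nabla_j(ea)=\nabla_j(e)a+e\,\delta_j(a).
\end{equation}
These form an exact category $\CC(T_\tht)$. For $g=1$ it is the category studied in \cite{P1}, up to a factor $2\pi i$ and the sign of $\tht$.

For $q\in N_\Q$ let $V_q$ be a simple semihomogeneous bundle on $X$ of slope $c_1/\rk=q$. For $K\in D^b(X)$ put
\begin{equation}\label{Iq}
I_q(K)=\{i\in\Z:\ H^i(X,K\otimes V_q\otimes P)\ne0\text{ for some }P\in\Pic^0(X)\}.
\end{equation}
Let $\UU^\tht$ (resp. $\VV^\tht$) be the full subcategory of those $K$ for which $I_q(K)\subset(-\infty,0]$ (resp. $I_q(K)\subset[0,\infty)$) for all rational $q$ sufficiently close to $\tht$. Set $\CC^\tht=\UU^\tht\cap\VV^\tht$. The classification is as follows.

\begin{thm}\label{main}
For all $X$ and all $\tht\in N_\R$ there is an equivalence of exact categories $\CC^\tht\simeq\CC(T_\tht)$.
\end{thm}

If $q+\tht>0$ then $V_q\otimes P\in\CC^\tht$. The corresponding bundles on $T_\tht$ are direct summands of Heisenberg modules, and we call them \emph{positive standard bundles}.

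\begin{cor}\label{quot}
Every holomorphic bundle on $T_\tht$ is a quotient of a finite direct sum of positive standard bundles.
\end{cor}

For $g=1$ every object of $D^b(X)$ is a sum of shifted semistable sheaves, so Theorem \ref{main} gives back the theorem of \cite{P1}. The next result extends the description by a $t$-structure.

\begin{thm}\label{heart}
There is a constant $\kappa=\kappa(g)$ with the following property. Assume that

\noindent
(i) $g\le2$ and $\tht$ lies on no hypersurface of degree $\le g$ defined over $\Q$; or

\noindent
(ii) for infinitely many $n\ge1$ there is $q\in\frac1nN$ such that $q-\tht$ is positive or negative definite and $\|q-\tht\|<n^{-\kappa}$.

\noindent
Then $(\UU^\tht,\VV^\tht)$ is a bounded $t$-structure on $D^b(X)$. In particular, $\CC(T_\tht)$ is abelian. For every $X$, condition (ii) holds on a dense $G_\delta$ subset of $N_\R$.
\end{thm}

One would like to remove the restriction on $g$ from (i). This is impossible, even with the strongest form of irrationality.

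\begin{thm}\label{counter}
Suppose that $X$ contains an abelian threefold of Picard number at least $2$. Then there is an uncountable dense set of $\tht\in N_\R$, with coordinates in a basis of $N$ algebraically independent over $\Q$, such that

\noindent
(i) the category $\CC(T_\tht)$ is not abelian;

\noindent
(ii) no $t$-structure $(D^{\le0},D^{\ge0})$ on $D^b(X)$ satisfies $\UU^\tht\subset D^{\le0}\subset\UU^q$ for all rational $q>\tht$. In particular, $\UU^\tht$ is not the aisle of a $t$-structure.
\end{thm}

\begin{cor}
The category $\CC(T_\tht)$ is abelian for all $X$ of dimension $g$ and all $\tht$ with algebraically independent coordinates if and only if $g\le2$.
\end{cor}

The example behind Theorem \ref{counter} also settles a question about the cohomological rank functions of Jiang and Pareschi (see section \ref{ranksec}).

\begin{thm}\label{JP}
For every $g\ge3$ there are a polarized abelian variety $(X,H)$ of dimension $g$ and a coherent sheaf $K$ on $X$ such that $t\mapsto h^0_K(tH)$ agrees with infinitely many different polynomials on nonempty open subintervals of $(0,1)$. Thus it is not piecewise polynomial.
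\end{thm}

Let us compare these results with earlier work. Fourier--Mukai duality for the derived categories of noncommutative complex tori was proposed by Block \cite{B} and established by Antweiler and Block \cite{AB}. We use the same deformed Poincar\'e kernel. The additional content of Theorem \ref{main} is the algebraic description of the objects that correspond to bundles, and our proof does not rely on \cite{AB}. The $t$-structures attached to rational classes are due to Polishchuk \cite{P2}, who conjectured there that their link with noncommutative tori persists for $g>1$. Our $\UU^\tht$ is the category $\UU_{-\tht}$ of his recent paper \cite{P3}. In \cite[Sec. 3.1]{P3} he conjectures that it is always an aisle; he proves this for $g=2$, and announces a sequel on holomorphic bundles in that dimension. Theorem \ref{heart}(i) uses his theorem. Theorem \ref{heart}(ii) proves his conjecture for residual $\tht$ in all dimensions, and Theorem \ref{counter} disproves it in general. Piecewise polynomiality of rank functions was suggested in \cite[Rem. 2.8]{JP} and proved for surfaces by Polishchuk \cite{P3} and Lahoz \cite{L}, so the dimension in Theorem \ref{JP} is the least possible.

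\begin{rem}
For $g\ge 3$ we do not know whether $\CC(T_\tht)$ is abelian for Lebesgue almost every $\tht$, or whether a counterexample exists with Picard number one.
\end{rem}

The argument has three parts. In section \ref{sec2} we match holomorphic bundles with complexes whose twisted Laplacian is invertible outside degree $0$. In section \ref{sec3} we express this condition through rational twists, and obtain $t$-structures from an effective form of Serre vanishing. In section \ref{sec4} we find a functional equation for the rank function of a genus $3$ curve in its Jacobian, and iterate it along continued fractions.

\section{Fourier transform for holomorphic bundles}\label{sec2}

In this section $\tht$ may be any Hermitian form on $V$. We write $A=A_\tht$. An \emph{$A[z]$-module} is a right $A$-module with commuting operators satisfying \eqref{leib}. We will use repeatedly that the completed tensor product with a nuclear Fr\'echet space preserves exact sequences of Fr\'echet spaces.

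\subsection{Twisted Dolbeault complexes}

Objects of $D^b(X)$ will be represented by bounded complexes of vector bundles with Hermitian metrics. Complexes that are only bounded below will occur as resolutions. For such a complex $K$, let $\Phi_\tht(K)$ be the total complex of $(0,\bullet)$-forms $s$ on $V$, with values in the pull-back of $K$, for which $e^{-\pi\tht(z,z)/2}s$ is a Schwartz form. Its differential is $d=\db\pm d_K$. The formulas
\begin{equation}\label{action}
(sU_\la)(z)=e^{\pi\tht(z,\la)-\pi\tht(\la,\la)/2}s(z-\la),\qquad \nabla_js=z_js
\end{equation}
make it a complex of Fr\'echet $A[z]$-modules. The $U_\la$ are unitary for the $L^2$-norm with weight $e^{-\pi\tht(z,z)}$.

Let $\Phi^{(2)}_\tht(K)$ be the complex of forms $s$ such that $s$ and $ds$ have finite norm. Define $I_\tht(K)$ to be the set of $i$ for which $0$ belongs to the spectrum of the Laplacian $dd^*+d^*d$ in total degree $i$. We will see in section \ref{semisec} that this agrees with \eqref{Iq} for rational $\tht$. Note that $i\notin I_\tht(K)$ if and only if $H^i\Phi^{(2)}_\tht(K)=0$ and $H^{i+1}\Phi^{(2)}_\tht(K)$ is Hausdorff. Hence $I_\tht(K)$ depends only on the continuous homotopy type of $\Phi^{(2)}_\tht(K)$.

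Suppose that $K$ is locally split acyclic, and let $h$ be a smooth contraction of $(K,d_K)$. With the appropriate signs, $dh+hd=1+\nu$, where $\nu$ is a bundle map raising the form degree. Then $h(1+\nu)^{-1}$ contracts both $\Phi_\tht(K)$ and $\Phi^{(2)}_\tht(K)$. It follows that $\Phi_\tht$ is an exact functor from $D^b(X)$ to the derived category of $A[z]$-modules, and that the finite set $I_\tht(K)$ depends only on the object $K\in D^b(X)$. This set does not change when $\La$ is replaced by a sublattice of finite index.

Put $\DD K=K^\vee[g]$.

\begin{lem}\label{semicont}
(i) One has $I_{-\tht}(\DD K)=-I_\tht(K)$.

\noindent
(ii) One has $I_{\tht'}(K)\subset I_\tht(K)$ for all $\tht'$ sufficiently close to $\tht$.
\end{lem}

\begin{proof}
(i) The conjugate-linear Hodge star intertwines the two Laplacians.

(ii) This is the usual localization argument for magnetic operators. Multiplying by $e^{-\pi\tht(z,z)/2}$, we let all the operators $D_\tht=d+d^*$ act on the same $L^2$-space. Then $D_{\tht'}-D_\tht$ is a bundle map of norm at most $C|z|\,\|\tht'-\tht\|$ at the point $z$. As $V$ is complete, $i\notin I_\tht(K)$ means that $\|D_\tht s\|\ge c\|s\|$, with $c>0$, for all compactly supported smooth $s$ of degree $i$. In this case
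$$\|D_{\tht'}s\|\ge(c-Cr\|\tht'-\tht\|)\|s\|$$
for $s$ supported in the ball of radius $r$ about $0$. By the symmetry \eqref{action} for $\tht'$, the same holds for a ball about any point of $\La$. For large $r$ choose functions $\rho_k$ supported in such balls, with $\sum\rho_k^2=1$ and $\sum|d\rho_k|^2\le C^2/r^2$. Applying the inequality to the forms $\rho_ks$ and summing squares gives
$$\|D_{\tht'}s\|\ge(c-Cr\|\tht'-\tht\|-C'/r)\|s\|$$
for all $s$ of degree $i$. Take $r$ large and then $\tht'$ close to $\tht$.
\end{proof}

\subsection{Fock modules}

Let $L$ be a line bundle with $\omega=c_1(L)+\tht>0$. By the Appell--Humbert theorem, $\Phi_\tht(L)$ is the Schwartz Dolbeault complex of $V$ with the Gaussian weight $e^{-\pi\omega(z,z)}$. In the Hermite basis the components of $\db$ are annihilation operators. Hence the Laplacian is invertible on $(0,k)$-forms for $k>0$, and $\db^*(\db\db^*+\db^*\db)^{-1}$ is a homotopy between the identity and the projection onto holomorphic sections. This homotopy commutes with the $U_\la$ and is continuous in both the Schwartz and the $L^2$ topology. In particular, $I_\tht(L)=\{0\}$.

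The Bargmann transform identifies $H^0\Phi_\tht(L)$ with a Heisenberg module $\mathcal S(\R^g)$. By Rieffel's theorem \cite[Secs. 2--3]{R} it is isomorphic to $pA^r$ for a self-adjoint idempotent $p\in M_r(A)$, in such a way that its $L^2$-completion is $p\,\ell^2(\La)^r$. Recall also that an element of $M_r(A)$ which is invertible on $\ell^2(\La)^r$ is invertible in $M_r(A)$, since $A$ is the algebra of smooth vectors for a torus action on its $C^*$-closure (see \cite{C}).

Every $K\in D^b(X)$ has a \emph{positive resolution} $K\to R^\bullet$. By this we mean that $R^\bullet$ is bounded below, its terms are finite sums of line bundles $L$ with $c_1(L)+\tht>0$, and the cone is locally split acyclic. To get one, dualize a resolution of $K^\vee$ by sufficiently negative line bundles.

\begin{prop}\label{proj}
(i) One has $I_\tht(K)\subset(-\infty,0]$ if and only if $H^i\Phi_\tht(K)=0$ for $i>0$.

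\noindent
(ii) One has $I_\tht(K)\subset\{0\}$ if and only if $H^i\Phi_\tht(K)=0$ for $i\ne0$ and $H^0\Phi_\tht(K)$ is a finitely generated projective $A$-module. In this case $H^0\Phi_\tht(K)$ is Hausdorff.
\end{prop}

\begin{proof}
Take a positive resolution and put $P^i=H^0\Phi_\tht(R^i)$. This is a complex of finitely generated projective $A$-modules. We apply the homological perturbation lemma to the homotopies above; the series is finite because they lower the form degree. It shows that $P^\bullet$ is continuously and $A$-linearly homotopy equivalent to $\Phi_\tht(K)$, and that its $\ell^2$-completion is continuously homotopy equivalent to $\Phi^{(2)}_\tht(K)$.

Say that $P^\bullet$ is \emph{split at $i$} if the identity of $P^i$ has the form $dh+h'd$ with $A$-linear $h,h'$. Equivalently, $P^\bullet$ is exact at $i$ and $dP^i$ is a direct summand of $P^{i+1}$. We claim that this happens exactly when $i\notin I_\tht(K)$. Indeed, $h$ and $h'$ extend to the completion, which gives one implication. Conversely, if the Laplacian $\Delta$ of the completion is invertible in degree $i$, then it is invertible on $P^i$, and $1=d(d^*\Delta^{-1})+(\Delta^{-1}d^*)d$.

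In particular, $P^\bullet$ is split at all large $i$. If it is split at $i+1$, then $dP^i$ is a summand, so it is split at $i$ if and only if it is exact at $i$. Descending induction proves (i). Under the conditions of (i), $\ker(d|_{P^0})$ is a summand of $P^0$. Therefore $dP^{-1}$ is a summand if and only if $H^0$ is projective, and $H^0$ is then finitely generated and Hausdorff. Continuing the induction proves (ii).
\end{proof}

\subsection{The inverse transform}

\begin{thm}\label{equiv}
The functor $H^0\Phi_\tht$ is an equivalence of exact categories from $\{K\in D^b(X):I_\tht(K)\subset\{0\}\}$ to $\CC(T_\tht)$.
\end{thm}

The inverse is a version of the transform in \cite[Sec. 3.3]{PS}. Let $E$ be a Fr\'echet space with continuous operators $U_\la$ and $\nabla_j$ satisfying the relations of an $A[z]$-module. On the sheaf $\OO_V(E)$ of holomorphic $E$-valued functions of $w\in V$, consider the Koszul complex of the operators $\nabla_j-w_j$, placed in degrees $-g,\dots,0$. The formula
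$$(f\cdot\la)(w)=e^{-\pi\tht(w,\la)+\pi\tht(\la,\la)/2}f(w-\la)U_\la$$
defines an action of $\La$ that commutes with these operators. So the complex descends to a complex $\KK(E)$ of analytic $\OO_X$-modules. We extend $\KK$ to bounded complexes by totalization. It preserves continuous quasi-isomorphisms, since holomorphic functions on a ball form a nuclear space.

\begin{lem}\label{perfect}
Let $E$ be a holomorphic bundle. Locally on $X$, the complex $\KK(E)$ is homotopy equivalent to a bounded complex of free $\OO_X$-modules of finite rank, by means of holomorphic families of continuous operators. Hence it defines an object of $D^b(X)$.
\end{lem}

\begin{proof}
We use Sobolev spaces, as in \cite[Sec. 2]{P1}. Write $E=pA^r$ with $p=p^*=p^2$. Then $\nabla_j=p\delta_j+\phi_j$ with $\phi_j\in pM_r(A)p$. Let $W_s$ be the completion of $E$ in the norm given by $\sum(1+|\la|)^{2s}|e_\la|^2$. The inclusions $W_{s+1}\subset W_s$ are compact and $\bigcap W_s=E$. Matrices over $A$, and their commutators with $\delta_j$ and $\delta_j^*$, have order $0$. Therefore the Laplacian of the Koszul differential $d_{w_0}$ at a point $w_0$ differs from multiplication by $\sum_j|z_j(\la)|^2$ by an operator of order $1$. The usual Hodge theory now gives a finite-dimensional space of harmonic elements, and a homotopy $h$ of order $-1$ between the identity and the projection onto it.

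The difference $\epsilon_w=d_w-d_{w_0}$ is a scalar matrix, linear in $w-w_0$. Put $T=h\epsilon_w$. For $w$ near $w_0$ the operator $1+T$ is invertible on $W_0$. Since
$$(1+T)^{-1}=\sum_{k<s}(-T)^k+(-T)^s(1+T)^{-1},$$
the inverse is bounded on every $W_s$, and holomorphic in $w$ on a neighborhood independent of $s$. The perturbation lemma gives the first assertion, and the second follows by GAGA.
\end{proof}

\begin{lem}\label{KPhi}
There is a natural isomorphism $\KK(\Phi_\tht K)\simeq K$ for $K\in D^b(X)$.
\end{lem}

\begin{proof}
Let $\mathcal E$ be the Dolbeault complex of $K$ on $V$ without growth conditions, and let $\mathcal E'\subset\mathcal E$ be the subcomplex of holomorphic sections. Both carry the operators \eqref{action}. As $V$ is Stein, $\KK(\mathcal E')\to\KK(\mathcal E)$ is a quasi-isomorphism. The complex $\KK(\mathcal E')$ is obtained from the Koszul resolution of the diagonal in $V\times V$. So the $\La$-equivariant restriction to $z=w$ is a quasi-isomorphism $\KK(\mathcal E')\to K$.

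It remains to see that $\KK(\Phi_\tht K)\to\KK(\mathcal E)$ is a quasi-isomorphism. Let $w$ range over the unit ball about $w_0$, and let $\rho(z)$ have compact support and equal $1$ for $|z-w_0|\le2$. The functions
$$b_j=(1-\rho(z))\,\frac{\overline{z_j-w_{0j}}}{\sum_k\overline{(z_k-w_{0k})}\,(z_k-w_k)}$$
are holomorphic in $w$, are multipliers of the Schwartz space in $z$, and satisfy $\sum b_j(z_j-w_j)=1-\rho$. In each Dolbeault degree they define a homotopy between $1$ and $\rho$ on both Koszul complexes. Since $\rho$ acts by zero on the quotient, the quotient is acyclic.
\end{proof}

\begin{lem}\label{PhiK}
For a holomorphic bundle $E$, the complex $\Phi_\tht(\KK E)$ has cohomology only in degree $0$, where it is naturally isomorphic to $E$ as an $A[z]$-module.
\end{lem}

\begin{proof}
Let $\PP$ be the sheaf on $X$ whose sections over $B$ are the holomorphic functions $s$ on the preimage of $B$ in $V$ such that $e^{-\pi\tht(z,z)/2}s$ decreases rapidly along $\La$, locally uniformly on $B$. It is a sheaf of $A[z]$-modules. On a small ball $B$, lifted to $V$, the map $s\mapsto\sum_\la(sU_{-\la})|_B\,U_\la$ identifies it with $\OO_B(A)$. The Dolbeault lemma gives $\Phi_\tht(K)=R\Gamma(X,K\otimes^L\PP)$. By Lemma \ref{perfect}, for $K=\KK(E)$ the tensor product need not be derived.

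Let $\PP_E$ be the sheaf of holomorphic $E$-valued functions $G$ on the preimage of $B$ that decrease rapidly along $\La$, with no weight. Multiplication of functions maps $\KK(E)\otimes\PP$ to the Koszul complex of the operators $\nabla_j-w_j$ on $\PP_E$. This map is $A[z]$-linear if $(GU_\la)(w)=G(w-\la)U_\la$ and $z_j$ acts by $w_j$. Locally, $G\mapsto\sum_\la G(w+\la)U_{-\la}\otimes U_\la$ identifies $\PP_E$ with $\OO_B(E\widehat\otimes A)$, and our map becomes the one induced by
$$\OO_B(E)\otimes_{\OO_B}\OO_B(A)\to\OO_B(E\widehat\otimes A).$$
The homotopy equivalence of Lemma \ref{perfect} acts on both sides and reduces them to the same complex. So our map is a quasi-isomorphism. Consequently $\Phi_\tht(\KK E)$ is computed by the double complex of $E$-valued Schwartz $(0,\bullet)$-forms on $V$, with differentials $\db$ and the Koszul differential.

The $\db$-cohomology of $E$-valued Schwartz forms is concentrated in degree $g$. There it equals $\Hom_\C(\C[w],E)$, a form $G$ going to the map $f\mapsto\int fG\wedge dw_1\wedge\dots\wedge dw_g$. Indeed, for $g=1$ and $E=\C$ the Fourier transform turns this into the exact sequence
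$$0\to\mathcal S(\C)\stackrel{\zeta}{\longrightarrow}\mathcal S(\C)\to\C[[\bar\zeta]]\to0,$$
which comes from Borel's theorem and the divisibility of flat functions by $\zeta$. The general case follows by completed tensor products.

The remaining Koszul complex computes $\operatorname{Ext}^\bullet_{\C[w]}(\C[w],E)[g]=E[g]$, where $w_j$ acts on $E$ by $\nabla_j$. Thus the total cohomology is $E$ in degree $0$. The identification is given by evaluation at $f=1$, and it respects the actions of $A$ and $z_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
If $I_\tht(K)\subset\{0\}$, then $E=H^0\Phi_\tht(K)$ is a holomorphic bundle by Proposition \ref{proj}. The maps $\Phi_\tht K\leftarrow\tau_{\le0}\Phi_\tht K\to E$ are continuous quasi-isomorphisms, so $\KK(E)\simeq K$ by Lemma \ref{KPhi}. Conversely, for a holomorphic bundle $E$, Lemma \ref{PhiK} and Proposition \ref{proj} give $I_\tht(\KK E)\subset\{0\}$ and $H^0\Phi_\tht(\KK E)\simeq E$. These isomorphisms are natural, and both functors are exact.
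\end{proof}

\section{Ampleness and $t$-structures}\label{sec3}

From now on $\tht\in N_\R$, and the letter $q$ denotes a rational class unless stated otherwise.

\subsection{Rational twists}\label{semisec}

We recall some results of Mukai \cite{M1,M2}. The bundle $V_q$ exists, is unique up to $\Pic^0(X)$, and has $\ch(V_q)=\rk(V_q)e^q$. If $\mu$ is an isogeny onto $X$ and $M$ is a line bundle of class $\mu^*q$, then $\mu_*M$ is a direct sum of bundles $V_q\otimes P$. Hence such direct sums are exactly the bundles that split into line bundles of class $\mu^*q$ after pull-back by some isogeny $\mu$. This property is preserved, with the evident change of slope, by duals, tensor products, pull-backs by homomorphisms and direct images by isogenies.

Let $\FM:D^b(X)\to D^b(\hat X)$ be the Fourier--Mukai transform. If $q$ is nondegenerate with $\iota(q)$ negative eigenvalues, then $\FM(V_q)[\iota(q)]$ is a simple semihomogeneous bundle of rank $|\chi(V_q)|$ and slope $-q^{-1}$. Here classes are viewed in $\Hom(X,\hat X)_\Q$. Every simple semihomogeneous bundle of that slope arises in this way from some $V_q\otimes P$.

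Choose $n$ with $nq\in N$. The Bloch--Floquet decomposition with respect to $n\La$ writes $\Phi^{(2)}_q(K)$ as the direct integral of the Dolbeault complexes of $[n]^*K\otimes M$, where $M$ runs over the line bundles of class $[n]^*q=n^2q$. The parameter space is compact and the eigenvalues vary continuously. So $0$ is in the spectrum in degree $i$ if and only if $H^i([n]^*K\otimes M)\ne0$ for some $M$. By the description of $[n]_*M$, the two definitions of $I_q(K)$ agree.

Fix one such $M$ and define
$$\Psi(K)=\FM([n]^*K\otimes M),\qquad\Psi'(\GG)=[n]_*(\FM^{-1}(\GG)\otimes M^{-1}).$$
Then $K$ is naturally a direct summand of $\Psi'\Psi K=[n]_*[n]^*K$, so $\Psi$ is faithful. By base change, $I_q(K)$ is the set of degrees in which the derived fibres of $\Psi K$ have cohomology. Therefore:
\begin{equation}\label{psi}
\begin{gathered}
I_q(K)\subset(-\infty,0]\iff\Psi K\in D^{\le0}(\hat X),\\
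I_q(K)\subset[0,\infty)\ \Longrightarrow\ \Psi K\in D^{\ge0}(\hat X).
\end{gathered}
\end{equation}
Also, if $I_q(K)\subset\{0\}$ then $\Psi K$ is a vector bundle.

Fix a finite morphism $\varphi:\hat X\to\mathbb P^g$. Put $\hat L=\varphi^*\OO(1)$ and $H'=c_1(\hat L)^{-1}\in N_\Q$. For $k>0$ the object $\FM^{-1}(\hat L^{-k})$ is a simple semihomogeneous bundle of slope $H'/k>0$. Hence $\Psi'(\hat L^{-k})$ is a direct sum of simple semihomogeneous bundles of slope $H'/(n^2k)-q$.

The next statement extends \cite[Prop. 2.1]{P3} from rational twists to the analytic condition.

\begin{prop}\label{UV}
(i) $K\in\UU^\tht$ if and only if $I_\tht(K)\subset(-\infty,0]$, and $K\in\VV^\tht$ if and only if $I_\tht(K)\subset[0,\infty)$.

\noindent
(ii) $\UU^\tht=\bigcup_{q<\tht}\UU^q$ and $\VV^\tht=\bigcup_{q>\tht}\VV^q$.

\noindent
(iii) $\Hom(\UU^\tht,\VV^\tht[-1])=0$.
\end{prop}

\begin{proof}
Let $\UU$ be the category of all $K$ with $I_\tht(K)\subset(-\infty,0]$. By Proposition \ref{proj}(i) it is closed under extensions, direct summands and $[1]$. It contains $V_r\otimes P$ whenever $r+\tht>0$, because this bundle splits into positive line bundles on an isogenous variety.

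Let $q<\tht$. Every object of $D^{\le0}(\hat X)$ is a summand of a bounded complex in degrees $\le0$ whose terms are sums of bundles $\hat L^{-k}$ with $k>0$. Hence
\begin{equation}\label{psiprime}
\Psi'(D^{\le0}(\hat X))\subset\UU.
\end{equation}
By \eqref{psi}, $I_q(K)\subset(-\infty,0]$ therefore implies $K\in\UU$. Conversely, if $K\in\UU$ then $I_q(K)\subset(-\infty,0]$ for all $q$ near $\tht$, by Lemma \ref{semicont}(ii). This proves (i) and (ii) for $\UU^\tht$. The statements about $\VV^\tht$ follow by applying $\DD$. For (iii), given two objects, take $q$ close to $\tht$ and use \eqref{psi} and the faithfulness of $\Psi$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{quot}}

By Proposition \ref{UV}(i), $\CC^\tht$ consists of the objects with $I_\tht(K)\subset\{0\}$. So Theorem \ref{main} follows from Theorem \ref{equiv}.

For the corollary, let $K\in\CC^\tht$ and choose $q<\tht$ with $I_q(K)\subset\{0\}$. Then $\Psi K$ is a vector bundle, so there is an exact sequence
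$$0\to\GG\to(\hat L^{-k})^{\oplus r}\to\Psi K\to0$$
with $k>0$. By \eqref{psiprime}, $H^1\Phi_\tht(\Psi'\GG)=0$. Hence $H^0\Phi_\tht(\Psi'\hat L^{-k})^{\oplus r}$, which is a sum of positive standard bundles, surjects onto $H^0\Phi_\tht(\Psi'\Psi K)$, and then onto its summand $H^0\Phi_\tht(K)$. \qed

\subsection{Rank functions}\label{ranksec}

Following \cite{JP}, set
$$h^i_K(q)=\min_P\frac{\dim H^i(K\otimes V_q\otimes P)}{\rk V_q}=\min_M\frac{\dim H^i([n]^*K\otimes M)}{n^{2g}},$$
with $n$ and $M$ as above. The minima are attained for general $P$ and $M$. The alternating sum of the $h^i_K(q)$ is $\chi_K(q)=\int_X\ch(K)e^q$, a polynomial of degree $\le g$ with rational coefficients. Serre duality gives $h^i_{\DD K}(-q)=h^{-i}_K(q)$. Continuity along ample lines is proved in \cite[Thm. 3.2]{JP}; we need it in all variables.

\begin{lem}
The function $h^i_K$ extends to a locally Lipschitz function on $N_\R$.
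\end{lem}

\begin{proof}
Fix a bounded subset of $N_\R$ and a resolution $R^\bullet$ of $K$ that is positive for all classes in it. Let $q<q'$ lie in this subset, and let $M$, $M'$ be general line bundles of classes $n^2q$, $n^2q'$. The complex $H^0([n]^*R^\bullet\otimes M)$ computes the cohomology of $[n]^*K\otimes M$, and likewise for $M'$. A nonzero section of the ample bundle $M'\otimes M^{-1}$ embeds the first complex in the second. Therefore
$$|h^i_K(q')-h^i_K(q)|\le\sum_{j=i-1}^{i}\bigl(\chi_{R^j}(q')-\chi_{R^j}(q)\bigr)\le C\|q'-q\|.$$
It remains to note that any two rational classes $q_1,q_2$ have a rational upper bound within distance $C\|q_1-q_2\|$ of both.
\end{proof}

Call $E\in D^b(X)$ \emph{pure at $\tht$} if $h^k_E(\tht)=0$ for $k\ne0$. Suppose that $K$ is an iterated extension of objects $E^i[-i]$, one for each $i$, with all $E^i$ pure at $\tht$. By the long exact sequences, $|h^i_K(q)-h^0_{E^i}(q)|$ is bounded by a finite sum of terms $h^k_{E^j}(q)$ with $k\neq0$. Letting $q\to\tht$, we obtain
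\begin{equation}\label{pure}
h^i_K(\tht)=\chi_{E^i}(\tht).
\end{equation}
Part (i) of the following result is a variant of \cite[Prop. 3.5]{P3}.

\begin{prop}\label{obstr}
(i) Suppose that a $t$-structure on $D^b(X)$ satisfies $\UU^\tht\subset D^{\le0}\subset\UU^q$ for all $q>\tht$. Then it is bounded, the objects of its heart are pure at $\tht$, and $h^i_K(\tht)=\chi_{\HH^iK}(\tht)$, where $\HH^iK$ are the cohomology objects of $K$.

\noindent
(ii) Suppose that $\CC^\tht$ is abelian, and let $K\to E\to E'\to K[1]$ be an exact triangle with $E,E'\in\CC^\tht$. Then $h^0_K(\tht)=\chi_{K_1}(\tht)$ for some $K_1\in D^b(X)$.
\end{prop}

\begin{proof}
(i) Boundedness follows from Proposition \ref{UV} and the finiteness of $I_\tht(K)$ and $I_q(K)$. Let $E$ be in the heart. Then $h^k_E(q)=0$ for $k>0$ and $q>\tht$. For $q<\tht$ we have $V_{-q}\otimes P\in D^{\le0}$, whence $h^k_E(q)=0$ for $k<0$. By continuity $E$ is pure at $\tht$, and \eqref{pure} applies.

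(ii) Factor $E\to E'$ as an epimorphism $E\to G$ followed by a monomorphism $G\to E'$ in $\CC^\tht$. Let $K_1[1]$ and $K_2$ be the cones of these two maps. For $q<\tht$ the bundles $V_{-q}\otimes P$ belong to $\CC^\tht$, so $H^0(G\otimes V_q\otimes P)\to H^0(E'\otimes V_q\otimes P)$ is injective for all $P$. If $q$ is close to $\tht$, the other cohomology groups of these two objects vanish. Thus $K_2$ is pure at $\tht$. The same argument applied to the monomorphism $\DD G\to\DD E$ in $\CC^{-\tht}$ shows that $K_1$ is pure at $\tht$. Now apply \eqref{pure} to the triangle $K_1\to K\to K_2[-1]$.
\end{proof}

\subsection{Proof of Theorem \ref{heart}}

(i) For $g\le 2$ and every $\tht$, the category $\UU^\tht$ is the aisle of a bounded $t$-structure. For $g=1$ this is the tilt of \cite{PS}, and for $g=2$ it is \cite[Thm. 4.9]{P3}. Let $\HH^\tht$ be the heart. We have $\CC^\tht\subset\HH^\tht$ by Proposition \ref{UV}(iii). It suffices to prove the reverse inclusion, as $\VV^\tht$ is closed under extensions and $[-1]$.

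Let $E\in\HH^\tht$ be nonzero. As in the proof of Proposition \ref{obstr}(i), $I_q(E)\subset\{0\}$ for $q<\tht$ close to $\tht$. Then $\Psi E$ is a nonzero vector bundle, so $\chi_E(q)>0$. Thus $\chi_E$ is a nonzero polynomial, and the assumption on $\tht$ gives $\chi_E(\tht)\ne0$ (compare \cite[Prop. 3.3]{P3}). The same holds with $-\tht$ in place of $\tht$.

Now $E$ is pure at $\tht$, so $\DD E$ is pure at $-\tht$. By Proposition \ref{obstr}(i) and what was just proved, the cohomology objects of $\DD E$ with respect to $\HH^{-\tht}$ vanish outside degree $0$. Hence $\DD E\in\UU^{-\tht}$, that is, $E\in\VV^\tht$.

(ii) That Serre vanishing controls $K$ on one side of a rational class is an idea of \cite{JP}; we need a quantitative version. It rests on the following consequence of \cite[Thm. 3.5]{CFN}. There is a constant $c=c(g)$ such that a graded module over $\C[x_0,\dots,x_g]$, generated by $r\ge1$ elements of degree $0$ with relations in degrees $\le1$, has Castelnuovo--Mumford regularity at most $(2r)^c$. We take $\kappa=2gc+3$.

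Using $\DD$, we may assume that $q>\tht$ for infinitely many of the pairs $(n,q)$ in the hypothesis. Fix $K$ and a positive resolution $R^\bullet$ of it, and form $\Psi$ for such a pair with $n$ large. The constants $C$ below do not depend on $n$. The object $\Psi K$ is represented by the complex $W^\bullet=\Psi(R^\bullet)$. Its cohomology sheaves $\GG^i$ vanish outside a range of degrees independent of $n$. For $i$ in any fixed finite range, $W^i$ has rank at most $Cn^{2g}$ and is a sum of semihomogeneous bundles whose slopes are $O(n^{-2})$.

Let $Q\in\Pic^0(\hat X)$. For large $n$, the bundles $W^i\otimes Q\otimes\hat L^k$ with $k\ge1$ have no higher cohomology, so $\varphi_*(W^i\otimes Q)$ is $(g+1)$-regular. Hence the module
$$\Gamma^i=\bigoplus_{k\ge g+1}H^0(W^i\otimes Q\otimes\hat L^k)$$
has a linear resolution and at most $Cn^{2g}$ generators. The cokernel $Z^i$ of $\Gamma^{i-1}\to\Gamma^i$ is generated in degree $g+1$ with relations in degrees $\le g+2$, so its regularity is at most $Cn^{2gc}$. The exact sequence
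$$0\to H^i(\Gamma^\bullet)\to Z^i\to\Gamma^{i+1}\to Z^{i+1}\to0$$
gives a bound of the same form for $H^i(\Gamma^\bullet)$, whose sheaf is $\varphi_*(\GG^i\otimes Q)$. So there is an integer $k_n\le Cn^{2gc}$ such that
$$H^j(\GG^i\otimes Q\otimes\hat L^k)=0\quad\text{for all }i,\ Q,\ j\neq0\text{ and }k\ge k_n.$$

Put $q_k=q-H'/(n^2k)$. The dual of $M^{-1}\otimes[n]^*(V_{q_k}\otimes P)$ has slope $H'/k$, so it is a sum of bundles $\FM^{-1}(\hat L^{-k}\otimes Q^{-1})$. By the projection formula, the vanishing above says that $I_{q_k}(\Psi'\GG^i)\subset\{0\}$ for $k\ge k_n$. For large $n$ our choice of $\kappa$ gives $q_{k_n}<\tht$, while $q_k>\tht$ for $k\gg0$. By Proposition \ref{UV}(ii), $\Psi'\GG^i\in\CC^\tht$ for all $i$.

Applying $\Psi'$ to the truncation triangle of $\Psi K$, we get a triangle
$$K'\to\Psi'\Psi K\to K''\to K'[1],\qquad K'\in\UU^\tht,\quad K''\in\VV^\tht[-1].$$
By Proposition \ref{UV}(iii), the projector of $\Psi'\Psi K$ onto $K$ extends uniquely to an endomorphism of this triangle, which is therefore idempotent. Idempotents split in $D^b(X)$, and $\UU^\tht$, $\VV^\tht$ are closed under summands, so $K$ has a triangle of the same kind. Thus $(\UU^\tht,\VV^\tht)$ is a $t$-structure. It is bounded because the sets $I_\tht(K)$ are finite.

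Finally, condition (ii) holds on the intersection over $m$ of the dense open sets
$$\bigcup_{n\ge m}\ \bigcup_{q\in\frac1nN}\{\tht:\ \tht<q,\ \|q-\tht\|<n^{-\kappa}\}.\qed$$

\section{Continued fractions on a Jacobian}\label{sec4}

\subsection{A functional equation}

Let $C$ be a smooth projective curve of genus $3$, embedded in its Jacobian $(J,\Theta)$. In this subsection and the next, $N=\NS(J)$. We use $\Theta$ to identify $\hat J$ with $J$, and $N_\R$ with a space of Hermitian operators on $\C^3$. Then $\Theta=1$, the space $N_\Q$ is closed under powers and under inversion of nondegenerate elements, and
$$q\cdot C=\tr q,\qquad q^3/6=\det q.$$

On a principally polarized variety of dimension $g$, the description of $\FM(V_{-q})$ in section \ref{semisec} gives, for nondegenerate $q$,
\begin{equation}\label{FMformula}
h^i_K(q)=|\det q|\;h^{i+g-\iota(q)}_{\FM K}(-q^{-1}).
\end{equation}
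Indeed, $H^i(K\otimes V_q\otimes P)=\Hom((V_q\otimes P)^\vee,K[i])$, and we apply $\FM$ to both arguments. This is the transformation formula of \cite{JP}, for classes of any signature.

Let $\LL$ be a line bundle of degree $1$ on $C$, viewed as a sheaf on $J$, and put
$$F=h^0_\LL:N_\R\to\R.$$
Since $\Pic^0(J)=\Pic^0(C)$, this function does not depend on $\LL$. Nor does it change if $C$ is replaced by a translate of $\pm C$. We have $\chi_\LL(q)=\tr q-1$ and $F(0)=0$. Moreover,
\begin{equation}\label{period}
F(x+a)=F(x)\ \text{ if }a\in N,\ \tr a=0;\qquad F(x)=0\ \text{ if }\tr x<-1.
\end{equation}
The first property holds because a line bundle of class $a$ has degree $0$ on $C$. The second holds because $V_q|_C$ is semistable: it splits into line bundles of equal degrees on an \'etale cover.

\begin{prop}\label{feq}
If $x\in N_\R$ has two eigenvalues in $(0,1)$ and one negative eigenvalue, then
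$$F(x)=|\det x|\,\bigl(1-\tr x^{-1}+F(x^{-1})\bigr).$$
\end{prop}

\begin{proof}
The point is that the Picard sheaf of $\LL$ (see \cite{M2}) is singular along another copy of $C$. The derived fibres of $\FM\LL$ are the complexes $R\Gamma(C,\LL\otimes P)$. They have $H^0\ne0$ exactly along a translate $Z$ of $\pm C$. Hence $\FM\LL=\GG[-1]$, where $\GG$ has rank $1$, has a two-term locally free resolution, and is locally free exactly outside $Z$. Since $Z$ has codimension $2$, the sheaf $\GG$ is torsion free. So $\GG=\mathcal I\otimes M$, where $M$ is a line bundle and $\mathcal I$ is the ideal of a Cohen--Macaulay curve supported on $Z$.

From $\ch\LL=\Theta^2/2-[\mathrm{pt}]$ we get $\ch\GG=1+\Theta$. Therefore $c_1(M)=\Theta$, and the curve has class $\Theta^2/2=[Z]$, so it is reduced. We obtain an exact sequence
\begin{equation}\label{picard}
0\to\GG\to M\to M|_Z\to0,\qquad\deg M|_Z=3.
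\end{equation}

By continuity we may assume that $x=q$ is rational. As $\iota(q)=1$, formula \eqref{FMformula} gives $F(q)=|\det q|\,h^1_\GG(-q^{-1})$. The class $1-q^{-1}$ is nondegenerate with two negative eigenvalues. So $M\otimes V_{-q^{-1}}\otimes P$ has cohomology only in degree $2$, and \eqref{picard} yields
$$h^1_\GG(-q^{-1})=h^0_{M|_Z}(-q^{-1}).$$
The line bundle $\omega_Z\otimes M^{-1}$ has degree $1$. By Serre duality and Riemann--Roch on $Z$, the last number equals $h^1_\LL(q^{-1})=F(q^{-1})+1-\tr q^{-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}

Assume that $N$ has rank at least $2$, and let $N^0_\R\subset N_\R$ be the hyperplane of traceless classes. It contains a nondegenerate rational class. Indeed, if a nonzero traceless $b$ is degenerate, its eigenvalues are $s,-s,0$, and $b^2-\frac13\tr b^2$ is nondegenerate. Changing the sign if necessary, we find a class in $N^0_\R$ with two positive eigenvalues and one negative. Therefore the set
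$$\mathcal D=\{a\in N:\ \tr a=0,\ a\text{ has two eigenvalues}>4\}$$
is Zariski dense in $N^0_\R$. It is stable under multiplication by positive integers, and the third eigenvalue of $a\in\mathcal D$ is less than $-8$.

Let $\mathbb B\subset N_\R$ be the closed ball of radius $1/3$ in the operator norm. For $a\in\mathcal D$ the map $\gamma_a(x)=(a+x)^{-1}$ sends $\mathbb B$ injectively into itself, and its values satisfy the hypothesis of Proposition \ref{feq}. Using \eqref{period} we get
\begin{equation}\label{step}
F(\gamma_a(x))=-\frac{1-\tr x+F(x)}{\det(a+x)},\qquad x\in\mathbb B.
\end{equation}
Thus $\gamma_a$ lifts to a birational automorphism of $N_\R\times\R$ that maps the graph of $F|_{\mathbb B}$ into itself. For a word $w=(a_1,\dots,a_k)$ in $\mathcal D$ put $\gamma_w=\gamma_{a_1}\circ\dots\circ\gamma_{a_k}$. Let $S$ be the set of all finite continued fractions $\gamma_w(0)$.

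\begin{lem}\label{dense}
The graph of $F|_S$ is Zariski dense in $N_\R\times\R$.
\end{lem}

\begin{proof}
We first show that the points $(\tr x,F(x))$ with $x\in S$ are Zariski dense in the plane. Fix $a\in\mathcal D$ and put $\alpha=\tr a^{-1}$, $\beta=|\det a|^{-1}$. Since $\tr a=0$, we have $\alpha=-\tr(a^2)/(2\det a)\ne0$. Let $x_{k,l}=\gamma_{ka}\gamma_{la}(0)$. By \eqref{step}, as $k\to\infty$,
$$k\tr x_{k,l}\to\alpha,\qquad k^3F(x_{k,l})\to\beta c_l,\qquad\text{where }c_l=1-\alpha/l+\beta/l^3.$$
Suppose that a nonzero polynomial $p(u,v)$ vanishes at all the points $(\tr x_{k,l},F(x_{k,l}))$. Give $u$ and $v$ the weights $1$ and $3$. The lowest weighted homogeneous part of $p$ vanishes at $(\alpha,\beta c_l)$ for all $l$. This is impossible, since $\alpha\neq0$ and $c_l$ takes infinitely many values.

As $\mathcal D$ is Zariski dense in $N^0_\R$, it follows that the points $(a+x,F(x))$, with $a\in\mathcal D$ and $x\in S$, are Zariski dense in $N_\R\times\R$. By \eqref{step}, the birational map
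$$(u,y)\mapsto\bigl(u^{-1},-(1-\tr u+y)/\det u\bigr)$$
sends them into the graph of $F|_S$.
\end{proof}

\begin{prop}\label{transc}
There are uncountably many $x\in\mathbb B$ such that the coordinates of $x$ and the number $F(x)$ are algebraically independent over $\Q$.
\end{prop}

\begin{proof}
Enumerate the nonzero polynomials $p_1,p_2,\dots$ on $N_\R\times\R$ with rational coefficients. Let $w$ be a word. By Lemma \ref{dense} and the birationality of the lift of $\gamma_w$, the graph of $F$ over $\gamma_w(S)$ is Zariski dense. So, given $j$, we can extend $w$ to a word $w'$ such that $p_j(x,F(x))\ne0$ at $x=\gamma_{w'}(0)$. Fix $a\in\mathcal D$. The sets $\gamma_{ka}(\mathbb B)$ are pairwise disjoint and shrink to $0$ as $k\to\infty$. By continuity of $F$, the function $p_j(x,F(x))$ has no zeros on $\gamma_{w'}\gamma_{ka}(\mathbb B)$ for large $k$.

We have shown that $\gamma_w(\mathbb B)$ contains two disjoint compact sets of the same form on which $p_j(x,F(x))\ne0$. Repeating this for $j=1,2,\dots$ gives a binary tree of nested compact sets, and each infinite branch contains a point as required.
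\end{proof}

Now let $X$ be as in Theorem \ref{counter}. Every abelian threefold is isogenous to the Jacobian of a smooth curve. Indeed, it is isogenous to a principally polarized one, the orbits of $\operatorname{Sp}_6(\Q)$ are dense in the Siegel space, and the Jacobians contain a nonempty open subset of that space. So there is a homomorphism $\nu:J\to X$ with finite kernel, where $J$ has Picard number at least $2$. By Poincar\'e reducibility, $\nu^*:\NS(X)_\Q\to\NS(J)_\Q$ is surjective.

Take $x$ as in Proposition \ref{transc}. Lift it to $\tht_0\in\NS(X)_\R$, choosing the remaining coordinates algebraically independent over the field generated by $F(x)$ and the coordinates of $x$. Let $\tht=\tht_0+q_0$, where $q_0\in\NS(X)_\Q$ is arbitrary. The classes so obtained form an uncountable dense set, and each has algebraically independent coordinates.

Put $K=\nu_*\LL\otimes V_{-q_0}$. The projection formula and the surjectivity of $\Pic^0(X)\to\Pic^0(J)$ give
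$$h^0_K(\tht)=\rk(V_{q_0})\,F(x).$$
This number is not the value at $\tht$ of any polynomial with rational coefficients. So assertion (ii) follows from Proposition \ref{obstr}(i).

For (i), let $D$ be an effective divisor of large degree on $C$. Then $K$ is the kernel of the surjection
$$\nu_*\LL(D)\otimes V_{-q_0}\to\nu_*\OO_D\otimes V_{-q_0}.$$
Both sheaves lie in $\CC^\tht$: the second has finite length, and for the first we use that semistable bundles of large slope on $C$ have no $H^1$. By Proposition \ref{obstr}(ii), $\CC^\tht$ is not abelian, and by Theorem \ref{main} neither is $\CC(T_\tht)$. \qed

\begin{rem}
The integers $k$ in the proof of Proposition \ref{transc} can be taken as large as we like. So the resulting classes on $J$ can be approximated by rational ones arbitrarily fast. Hence definiteness cannot be dropped from Theorem \ref{heart}(ii).
\end{rem}

\subsection{Proof of Theorem \ref{JP}}

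It suffices to treat $g=3$, since we may then take an exterior product with a skyscraper sheaf. Choose $C$ so that $J$ contains an elliptic curve $E$, and let $B\subset J$ be the complementary abelian surface. For the isogeny $\pi:B\times E\to J$ we have $\pi^*\Theta=\Theta_B+e\,o$, where $\Theta_B$ is ample on $B$, $o$ is the class of a point on $E$, and $e\ge1$. Define $\tht(x,y)\in\NS(J)_\R$ by
$$\pi^*\tht(x,y)=x\Theta_B+ye\,o.$$
Its eigenvalues are $x,x,y$. Fix an integer $m\ge2$ such that the traceless class $\tht(m,-2m)$ is integral.

Let $K_0$ be the tensor product of $\pi^*\LL$ with a line bundle of class $me\,o$, and let $K$ be the Fourier--Mukai transform of $K_0$ along the factor $E$. The support of $K_0$ is finite over $B$, because $C$ generates $J$. So $K$ is a coherent sheaf on $B\times E$. The argument for \eqref{FMformula}, applied to exterior products of semihomogeneous bundles, gives
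$$h^0_{K_0}(x\Theta_B+s\,o)=|s|\,h^0_K(x\Theta_B-s^{-1}o)\qquad\text{for }s<0.$$
The left side equals $\deg\pi\cdot F(\tht(x,m+s/e))$. Taking $s=-e/x$ and $H=e\Theta_B+o$, we find for $x>0$
$$h^0_K\Bigl(\frac xeH\Bigr)=\frac{\deg\pi}{e}\,G(x),\qquad\text{where }G(x)=x\,F\bigl(\tht(x,m-1/x)\bigr).$$

Put $x_0=x$ and $x_{j+1}=1/x_j-2^jm$. Then $G(x)=x_0F(\tht_0)$, where $\tht_j=\tht(x_j,-x_{j+1})$, and
$$\tht_j^{-1}=2^j\,\tht(m,-2m)+\tht_{j+1}.$$
Let $J_n$ be the open interval described by
$$x=\cfrac{1}{m+\cfrac{1}{2m+\cdots+\cfrac{1}{2^nm+x_{n+1}}}},\qquad x_{n+1}>2.$$
On $J_n$ we have $0<x_j<1/2$ for $j\le n$. So Proposition \ref{feq} applies to $\tht_0,\dots,\tht_{n-1}$. Also $\tr\tht_n<-1$, whence $F(\tht_n)=0$. Together with \eqref{period} this gives
$$G(x)=\sum_{k=1}^n x_0\Bigl(\prod_{j<k}x_j^2x_{j+1}\Bigr)(1-2x_k+x_{k+1})\qquad\text{on }J_n.$$

The products $u_k=x_0\cdots x_{k-1}$ are polynomials in $x$ of degree $\le1$, since $u_0=1$, $u_1=x$ and $u_{k+2}=u_k-2^km\,u_{k+1}$. In these terms, $G$ agrees on $J_n$ with the polynomial
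$$S_n=\sum_{k=1}^n\bigl(u_k^2u_{k+1}-2u_ku_{k+1}^2+u_k^2u_{k+2}\bigr).$$
The intervals $J_n\subset(0,1)$ accumulate at the continued fraction
$$x_*=[0;m,2m,4m,8m,\dots].$$
At $x_*$ all the $x_j$ lie in $(0,1/2)$, so every summand $u_k^2u_{k+1}(1-2x_k+x_{k+1})$ is positive there. Hence $S_n(x_*)$ increases strictly with $n$, and the polynomials $S_n$ are pairwise distinct. \qed

\end{document}
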